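\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\J}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Supercritical holes for expanding interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hole is supercritical if only fixed points avoid any larger hole, while a set of positive Hausdorff dimension avoids any smaller one. Sidorov listed these holes for the doubling map. We show that his list is universal. For an arbitrary expanding piecewise monotone map, off countably many lines in the plane of holes, the set of supercritical holes is locally a copy of his Sturmian family. Every supercritical hole is Sturmian or comes from a heteroclinic loop, unless it is avoided by an infinite minimal set through a singularity; in that case any interval exchange satisfying Keane's condition can occur. We also list all supercritical holes of $x\mapsto\be x\bmod1$ for every $\be>1$, which answers a question of Sidorov.
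\end{abstract}

\maketitle

\section{Introduction and initial results}

Remove an interval from the phase space of a chaotic map and keep the orbits which never visit it. A large interval leaves nothing of interest, and a small one leaves a set of positive dimension. This paper is about the intervals at which the passage from one regime to the other takes a single step.

We call $f:[0,1]\to[0,1]$ {\em expanding} if there are a finite set $S\ni0,1$ and constants $1<\lambda\le\Lambda$ such that
\[
\lambda|x-y|\le|fx-fy|\le\Lambda|x-y|
\]
whenever $x$ and $y$ lie in the same {\em lap}, i.e., component of $[0,1]\setminus S$. Laps may be increasing or decreasing, the values of $f$ on $S$ are arbitrary, and neither transitivity nor a Markov property is assumed. A map of $[0,1)$ is extended by $f(1)=1$. A {\em hole} is an interval $(a,b)$, which we also regard as a point of the plane. Its {\em survivor set} is
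\[
\J(a,b)=\{x\in[0,1]: f^nx\notin(a,b)\text{ for all }n\ge0\}.
\]

\begin{Def}[\cite{Si}]\label{def:super}
A hole $(a,b)\subset[0,1]$ is {\em supercritical} if for all small $\e>0$,
\begin{enumerate}
\item[(i)] $\J(a-\e,b+\e)\subset\Fix(f)$;
\item[(ii)] $\dim_H\J(a+\e,b-\e)>0$.
\end{enumerate}
It is {\em first order critical} if (i) holds and $\J(a+\e,b-\e)\not\subset\Fix(f)$ for all small $\e>0$.
\end{Def}

Most of our arguments need only a weak form of (i):
\begin{enumerate}
\item[(i$'$)] there is a finite set $F\supset f(F)$ such that for every $\e>0$ every orbit in $\J(a-\e,b+\e)$ enters $F$.
\end{enumerate}

Sidorov \cite{Si} found all supercritical holes of the doubling map. They are the holes $(a,1/2)$ and $(1/2,1-a)$ with $a\le1/4$, and the holes whose endpoints have binary expansions $01w$ and $10w$, where $w$ is a characteristic Sturmian word or a limit of such words. He asked for the corresponding list for $T_\be x=\be x\bmod1$ with any $\be>1$.

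Later work on critical holes has dealt with particular families of maps. Glendinning and Sidorov \cite{GS} determined, for the doubling map, when $\J(a,b)$ is non-trivial and when it has positive dimension; see also \cite{LM}. Clark \cite{Cl} extended this to $T_\be$ with $1<\be<2$, and Agarwal \cite{Ag} treated the dimension for integer $\be$. The critical size of a hole at $0$ was studied in \cite{KKLL} and computed for all $\be>1$ by Allaart and Kong \cite{AK}. Glendinning and Hege \cite{GH} described the boundary of positive dimension for maps with two full branches of either orientation and a hole between them; see also \cite{DSS}. For general continuous transitive maps, the topology of the set of holes at which $\J(a,b)$ changes is studied in \cite{FGP}.

Here the map and the position of the hole are arbitrary. We prove the following.
\begin{itemize}
\item A non-singular hole satisfying (i) is supercritical if and only if it is Sturmian or is avoided by a loop (Theorem~\ref{thm:main}). For a Markov map, for instance, all holes are non-singular.
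\item For every expanding map, each first order critical hole with endpoints outside a countable set is supercritical, and the supercritical holes near it form a piece of a copy of Sidorov's family (Theorem~\ref{thm:univ}).
\item The first statement fails for singular holes, whose survivor sets can be interval exchanges on any number of intervals (Proposition~\ref{prop:iet}).
\item For $T_\be$ with any $\be>1$ there is an explicit list of all supercritical holes, singular or not (Theorem~\ref{thm:beta}).
\end{itemize}

We begin with loops, the simpler of the two mechanisms. As is customary for piecewise monotone maps (cf.\ \cite{Ho}), we split points in two. A {\em germ} is a symbol $x^+$ with $0\le x<1$ or $x^-$ with $0<x\le1$, and $x$ is its {\em base}. Order the germs by their bases, with $x^-<x^+$. In the order topology they form a compact first countable space, with a basis of compact open {\em segments} $[x^+,y^-]$, $x<y$. A {\em segment at} a germ is one having this germ as an end. By taking one-sided limits, $f$ acts on germs as a local homeomorphism. Let $Y(a,b)$ be the compact invariant set of germs all of whose iterates have bases outside $(a,b)$.

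Let $p$ be a germ of period $q$, and let $U$ be a short segment at $p$. Then $f^q$ maps $U$ increasingly onto a longer segment at $p$. Hence each germ of $U\setminus\{p\}$ has a backward orbit tending to the cycle of $p$, and its forward orbit passes through $f^qU\setminus U$.

\begin{Def}
A {\em connection} from a cycle of germs $\Gamma$ to a cycle $\Gamma'$ is a non-periodic orbit $(\xi_n)_{n\in\mathbb Z}$ which tends to $\Gamma$ as $n\to-\infty$ and lies in $\Gamma'$ for large $n$. A {\em loop} is a chain of connections $\Gamma_1\to\dots\to\Gamma_r\to\Gamma_1$ with $r\ge1$. It {\em avoids} $(a,b)$ if it lies in $Y(a,b)$.
\end{Def}

\begin{example}
For the doubling map, the germs $(1-2^{-n})^-$, $n\ge1$, connect $1^-$ to itself and avoid $(0,1/2)$. The hole $(1/3,7/12)$ is avoided by the loop $\dots\mapsto(31/48)^-\mapsto(7/24)^-\mapsto(7/12)^-\mapsto(1/6)^-\mapsto(1/3)^-$.
\end{example}

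\begin{prop}\label{prop:loop}
A hole which is avoided by a loop satisfies {\rm(ii)}.
\end{prop}
\begin{proof}
Fix $\e>0$, germs $p_i\in\Gamma_i$ and short segments $U_i$ at $p_i$, with indices taken modulo $r$. The $i$th connection contains a germ of $U_i\setminus\{p_i\}$. A small neighbourhood of this germ is carried along the connection onto a neighbourhood of $p_{i+1}$, which later expands over $U_{i+1}$. Going round the loop, we find a segment $U'\subset U_1\setminus\{p_1\}$ which an iterate of $f$ maps monotonically onto $U_1$, with all intermediate images within $\e$ of the loop. A suitable very short segment $U''$ at $p_1$ has the same property.

The two inverse maps are bi-Lipschitz contractions with separated images, so they generate a Cantor set of positive dimension. Apart from the countably many points whose orbits meet $S$, this set lies in $\J(a+\e,b-\e)$.
\end{proof}

Section~\ref{sec:sturm} introduces the second mechanism. In Section~\ref{sec:general} we show that non-singular holes admit no third one, and Section~\ref{sec:beta} deals with $T_\be$.

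\section{Sturmian holes}\label{sec:sturm}

Let $\Sigma=\{0,1\}^{\mathbb N}$, with the shift $\sigma$, the lexicographic order $\prec$ and the usual metric. A {\em subshift} is a closed set $E$ with $\sigma E\subset E$. Its Hausdorff dimension is proportional to its topological entropy \cite{Fu}. Put
\[
\Om(x,y)=\{z\in\Sigma: x\preceq\sigma^nz\preceq y\text{ for all }n\ge0\}.
\]
We recall some classical facts; see \cite[Chapter~2]{Lo}. For $\rho\in[0,1]$ the sequences
\[
x_\rho=(\lfloor n\rho\rfloor-\lfloor(n-1)\rho\rfloor)_{n\ge1},\qquad
y_\rho=(\lceil n\rho\rceil-\lceil(n-1)\rho\rceil)_{n\ge1}
\]
are the least and the greatest elements of a minimal subshift $X_\rho$, which is a cycle exactly when $\rho$ is rational. Both are strictly increasing in $\rho$; the first is right continuous and the second is left continuous. At an irrational $\ga$ both are continuous, and $x_\ga=0c_\ga$, $y_\ga=1c_\ga$, where $c_\ga$ is the {\em characteristic word}. The letter $\ga$ will always denote an irrational.

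Let $\CC$ be the closure of the set of characteristic words. It has polynomially many prefixes of length $n$, so $\dim_H\CC=0$. Passing to limits, we see that $0w,1w\in\Om(0w,1w)$ for $w\in\CC$, and that
\begin{equation}\label{eq:limits}
\begin{aligned}
&\text{if }\rho<1,\text{ then }x_\rho=0w\text{ with }w\in\CC,\text{ and }y_\ga\downarrow1w\text{ as }\ga\downarrow\rho;\\
&\text{if }\rho>0,\text{ then }y_\rho=1w\text{ with }w\in\CC,\text{ and }x_\ga\uparrow0w\text{ as }\ga\uparrow\rho.
\end{aligned}
\end{equation}
Finally, for every $w\in\Sigma$ the set $\Om(0w,1w)$ contains exactly one minimal subshift, and it is one of the $X_\rho$ \cite{BS,Gan}.

The next two lemmas put known material in the form we need. In particular, Lemma~\ref{lem:model}(b) is essentially the theorem of \cite{Si}.

\begin{lemma}\label{lem:words}
{\rm(a)} For every non-empty subshift $E$ there is $\rho$ such that $\min E\preceq x_\rho\preceq y_\rho\preceq\max E$.

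{\rm(b)} The set $\Om(0w,1w)$ has zero entropy, and any subshift of it which omits $0w$ is finite.

{\rm(c)} Every neighbourhood of $X_\ga$ contains a subshift of positive entropy.
\end{lemma}
\begin{proof}
(a) We may assume $0^\infty,1^\infty\notin E$, so $\min E=0v$ and $\max E=1w$. Let $X_\rho\subset\Om(0w,1w)$. If $v\preceq w$, we are done. Otherwise $E\subset\Om(0w,1w)$, and $X_\rho\subset E$ by uniqueness.

(b) If $0u$ and $1u$ both occur in $\Om(0w,1w)$, then $u$ is a prefix of $w$. Hence there are at most $n+1$ words of length $n$. On a subshift omitting $0w$ the shift is injective. By compactness, the first letter of any long word is then determined by the others, so the number of words of length $n$ is bounded.

(c) The subshift of finite type defined by the words of length $n$ of $X_\ga$ is irreducible and infinite, so it has positive entropy. It tends to $X_\ga$ as $n\to\infty$.
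\end{proof}

For a continuous $h:\Sigma\to\mathbb R$ put
\[
\Om_h(s,t)=\{z\in\Sigma: s\le h(\sigma^nz)\le t\text{ for all }n\ge0\}.
\]

\begin{lemma}\label{lem:model}
Let $h$ be continuous and strictly increasing.

{\rm(a)} Suppose $\Om_h(s,t)$ has no periodic points and contains a non-empty subshift $E$. Then for some $\ga$ we have $0c_\ga,1c_\ga\in E$ and $(s,t)=(h(0c_\ga),h(1c_\ga))$.

{\rm(b)} We have $(s,t)=(h(0w),h(1w))$ for some $w\in\CC$ if and only if, for all $\e>0$, the set $\Om_h(s+\e,t-\e)$ is empty and $\Om_h(s-\e,t+\e)$ has positive entropy.
\end{lemma}
\begin{proof}
(a) Take $\rho$ from Lemma~\ref{lem:words}(a). Then $X_\rho\subset\Om_h(s,t)$, so $\rho$ is irrational. If $s<h(x_\rho)$, then $\Om_h(s,t)$ contains the cycles $X_r$ for rational $r$ slightly less than $\rho$. Hence $s=h(\min E)=h(x_\rho)$. Likewise, $t=h(\max E)=h(y_\rho)$.

(b) Let $(s,t)=(h(0w),h(1w))$, and choose $\ga$ with $|h(x_\ga)-s|<\e$ and $|h(y_\ga)-t|<\e$. Lemma~\ref{lem:words}(c) gives the positive entropy. If $\Om_h(s+\e,t-\e)$ were non-empty, Lemma~\ref{lem:words}(a) would give $\rho$ with $x_\ga\prec x_\rho$ and $y_\rho\prec y_\ga$, contrary to monotonicity.

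Conversely, assume the two properties. By compactness $\Om_h(s,t)\ne\varnothing$, so it contains some $X_\rho$. The first property forces $s=h(x_\rho)$ or $t=h(y_\rho)$; by symmetry we assume the former. The second property excludes $\rho=1$, so $x_\rho=0w$ as in \eqref{eq:limits}. If $t>h(1w)$, then $X_\ga$ with $\ga$ slightly greater than $\rho$ violates the first property.

If $t<h(1w)$, then $y_\rho\neq1w$, so $x_\rho$ is periodic, say of period $q$. Any $z\prec x_\rho$ has a shift $\sigma^{kq}z\prec x_\rho$ which differs from $x_\rho$ within the first $q$ places. Hence $\Om_h(s-\e,t+\e)\subset\Om(0w,1w)$ for small $\e$. By Lemma~\ref{lem:words}(b) this violates the second property. Thus $t=h(1w)$.
\end{proof}

We now transplant these words to an expanding map $f$. By a {\em horseshoe} we mean an open interval $V$, disjoint open subintervals $Q_0<Q_1$ and integers $n_0,n_1\ge1$ such that $f^{n_i}$ maps $Q_i$ increasingly onto $V$ and has a fixed point in $Q_i$, while $f^kQ_i\cap S=\varnothing$ for $0\le k<n_i$. Its {\em coding} is the map $h:\Sigma\to V$ determined by
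\[
h(z)\in Q_{z_1},\qquad f^{n_{z_1}}h(z)=h(\sigma z).
\]
The coding is strictly increasing and bi-H\"older. So for a subshift $E$ we have $\dim_Hh(E)>0$ if and only if $E$ has positive entropy.

\begin{Def}
Fix a horseshoe and integers $i,j\ge0$. For $w\in\CC$ let $H_w$ be the open interval with endpoints $f^ih(0w)$ and $f^jh(1w)$. We call $(H_w)_{w\in\CC}$ a {\em Sturmian family}. A hole is {\em Sturmian} if it equals $H_{c_\ga}$ for some such family and some $\ga$, and the orbits of its endpoints avoid it.
\end{Def}

Thus the orbits of the endpoints of a Sturmian hole merge, and from some moment on their itinerary is the image of a Sturmian word under a substitution.

\begin{example}
For the doubling map take $V=(1/4,1/2)$, $Q_0=(9/32,5/16)$, $Q_1=(5/16,3/8)$, $n_0=3$, $n_1=2$, $i=1$ and $j=0$. The endpoints of $H_w$ have expansions $01\varphi(w)$ and $10\varphi(w)$, where $\varphi(0)=010$ and $\varphi(1)=01$. These holes belong to Sidorov's list and run from $(9/28,4/7)$ to $(1/3,7/12)$.
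\end{example}

\begin{prop}\label{prop:sturm}
A Sturmian hole satisfies {\rm(ii)}.
\end{prop}
\begin{proof}
The orbit of an endpoint contains $h(\sigma^nc_\ga)$ for all large $n$. By minimality and continuity, none of the points $f^kh(z)$ with $z\in X_\ga$ and $0\le k<n_{z_1}$ lies in the hole $(a,b)$. Hence $h(E)\subset\J(a+\e,b-\e)$ for every subshift $E$ in a small neighbourhood of $X_\ga$. Now apply Lemma~\ref{lem:words}(c).
\end{proof}

\section{A description of supercritical holes for expanding maps}\label{sec:general}

Call a point {\em free} if its orbit is infinite and misses $S$. All but countably many points are free. An {\em $n$-cylinder} is a component of $[0,1]\setminus\bigcup_{0\le k<n}f^{-k}S$; its length is at most $\lambda^{-n}$.

Let $(a,b)$ satisfy (i$'$) and have free endpoints. We study the first return to a slightly larger interval, in the spirit of the nice intervals of \cite{Ma}. Let $A$ and $B$ be the $N$-cylinders containing $a$ and $b$, let $W$ be the convex hull of $A\cup B$, and call $W\setminus(A\cup B)$ the {\em core}. We take $N$ so large that $A\ne B$, and that $\ov A\cup\ov B$ contains no point of $F$ and no base of a periodic germ whose cycle passes over $S$. This is possible because these points are finite in number and not free.

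A {\em branch} is an $(n+N)$-cylinder $P\subset A\cup B$, with $n\ge1$, such that $f^kP\cap W=\varnothing$ for $0<k<n$ and $f^nP\subset A\cup B$. Distinct branches are disjoint. Put $R=f^n$ on $P$, and call $P$ {\em full} if $RP$ equals $A$ or $B$. Let $Z$ be the set of points whose whole forward $R$-orbit is defined and lies in full branches.

\begin{lemma}\label{lem:branch}
{\rm(a)} Each free point of $W$ returns to $W$, and has a neighbourhood which either is a branch or meets no branch.

{\rm(b)} If $P_1,\dots,P_r$ are full branches with $P_{i+1}\subset RP_i$ cyclically, then some cycle of $R$ visits them in this order. Every cycle of $R$ meets $(a,b)$.

{\rm(c)} If a branch $P$ is not full, then the orbit of each of its points comes within $\lambda^{-N}$ of $S$. Moreover, for some $c\in S$ the orbit of one of the limits $f(c\pm)$ meets $W$, and does so first in $A\cup B$.
\end{lemma}
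\begin{proof}
(a) The point returns by (i$'$). If it does so first at time $n$, take its $(n+N)$-cylinder.

(b) The composition of the inverse branches contracts $\ov A$ or $\ov B$ into itself. If its fixed point were an endpoint, the inward germ there would be periodic and its cycle would pass over $S$, which we have excluded. So the fixed point gives the required cycle. A cycle avoiding $(a,b)$ avoids $[a,b]$, since $a$ and $b$ are free. It therefore lies in $F$ and misses $A\cup B$.

(c) Let $V_k$ be the $(n-k+N)$-cylinder containing $f^kP$, and let $I_k$ be the lap containing $V_k$. Then $V_n$ is $A$ or $B$, and $V_k=I_k\cap f^{-1}V_{k+1}$. If $P$ is not full, then for some $k<n$ the interval $V_{k+1}$ contains an endpoint $f(c\pm)$ of $fI_k$. Then $c$ is an endpoint of $V_k$, and both claims follow.
\end{proof}

There may be infinitely many branches, of both orientations. The key point is that the absence of cycles reduces them to two increasing ones.

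\begin{prop}\label{prop:key}
One of the following holds.

{\rm(A)} $Z\cap\J(a',b')=\varnothing$ for all $(a',b')$ in a neighbourhood of $(a,b)$.

{\rm(B)} Possibly after a reflection of $[0,1]$, there are a horseshoe with $V=B$ and coding $h$, and an increasing inverse branch $\psi:A\to B$ of some $f^j$ with $h(\Sigma)\subset\psi A$, such that for all $(a',b')$ near $(a,b)$,
\begin{equation}\label{eq:model}
h(z)\in\J(a',b')\iff z\in\Om_h(b',\psi a'),
\end{equation}
and each point of $Z\cap\J(a',b')$ has an iterate in $h(\Sigma)$. Moreover, $\Om_h(b,\psi a)$ has no periodic points.
\end{prop}
\begin{proof}
Assume that (A) fails. Below $H'=(a',b')$ ranges over a neighbourhood of $(a,b)$, which we shrink finitely many times, and a {\em survivor} is a point of $Z\cap\J(a',b')$. Survivors exist for some $H'$ in every neighbourhood. As $H'\subset W$, a point of $Z$ is a survivor exactly when its $R$-orbit avoids $H'$. By Lemma~\ref{lem:branch}(b), we may assume that no survivor lands on any one given cycle.

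\smallskip\noindent{\em Step 1: the relevant branches.}
By Lemma~\ref{lem:branch}(a) applied to $a$ and $b$, all branches contained in $(a,b)$ are contained in $H'$. We discard them, along with the branches which are not full. What remains are the branches $P_a\ni a$ and $P_b\ni b$, if they exist, and the {\em outer} branches, which are disjoint from $[a,b]$.

By Lemma~\ref{lem:branch}(b), outer branches form no closed chain. So none of them leads from $A$ to $A$ or from $B$ to $B$, and they do not lead both from $A$ to $B$ and from $B$ to $A$. After a reflection, we may assume that all outer branches lie in $A$ and are mapped onto $B$.

Suppose $RP_a=A$. The fixed point $p$ of $R|_{P_a}$ lies in $(a,b)$, so $p>a'$. If $R|_{P_a}$ is decreasing, it sends every $x\le a'$ to a point of $A$ to the right of $p$, hence into $H'$; in this case we discard $P_a$ as well. If it is increasing, then
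\begin{equation}\label{eq:left}
Rx<x\quad\text{for all }x\in P_a\text{ with }x\le a'.
\end{equation}
In all cases no survivor stays in $A$ for ever, so each survivor visits $P_b$ infinitely often. In particular, $P_b$ exists. We have $RP_b=A$, since otherwise all survivors would land on the fixed point of $R|_{P_b}$. Put $\psi=(R|_{P_b})^{-1}$.

\smallskip\noindent{\em Step 2: the return to $B$.}
Consider the chains $P_b,P_a,\dots,P_a,P$ of remaining branches, where $P\subset A$ and $RP=B$. The intermediate copies of $P_a$ may be absent, and they are allowed only if $RP_a=A$. The points following such a chain form an open interval $Q\subset P_b$, which we call a {\em piece}. The first return $G$ to $B$ maps $Q$ monotonically onto $B$ and has a fixed point in $Q$. By \eqref{eq:left}, a point of a piece avoids $H'$ before its return if and only if it belongs to the interval
\[
K'=\{x\in P_b: x\ge b',\ Rx\le a'\}.
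\]
Let $K$ be this interval for $H'=(a,b)$. By Lemma~\ref{lem:branch}(b), $K$ contains no cycle of $G$. In particular, it contains no piece.

The points $b$ and $\psi a$ are free, so their $R$-orbits cannot stay in $P_a$ for ever. After finitely many returns to $W$, each of them has either completed a chain or left the remaining branches. By Lemma~\ref{lem:branch}(a), each of $b,\psi a$ therefore has a neighbourhood which either lies in a piece or meets no piece. We may assume that these neighbourhoods are intervals containing $b'$ and $\psi a'$ respectively.

\smallskip\noindent{\em Step 3: two increasing pieces.}
The survivors cannot be confined to one given piece, as they would land on its fixed point. If $\psi$ were decreasing, we would have $K'=[\max(b',\psi a'),\sup P_b)$. A piece meeting $K'$ would either lie in $K$, which is impossible, or contain $\max(b,\psi a)$. This leaves at most one piece, so $\psi$ is increasing and $K'=[b',\psi a']$.

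In the same way, a piece meeting $K'$ must contain $b$ or $\psi a$. Hence $b<\psi a$, and these points lie in distinct pieces $Q_0<Q_1$. The fixed points $p_i\in Q_i$ are outside $K$, so $p_0<b'$ and $\psi a'<p_1$. If $G|_{Q_0}$ were decreasing, it would send $Q_0\cap K'$ to the left of $p_0$, hence out of $K'$, and only one piece would be left. The same applies to $Q_1$. So $Q_0$ and $Q_1$ form a horseshoe, and (B) follows from Step~2.
\end{proof}

\begin{cor}\label{cor:minimal}
Let $(a,b)$ be any hole satisfying {\rm(i$'$)}. If $f$ has an infinite compact minimal set $M$ disjoint from $S\cup(a,b)$, then $(a,b)$ is Sturmian.
\end{cor}
\begin{proof}
All points of $M$ are free. Put $a_1=a$ if $a\in M$; otherwise choose a free $a_1<a$ with $[a_1,a]\cap M=\varnothing$. Define $b_1$ similarly. (If $a=0$ or $b=1$, first enlarge the domain by adding laps which are mapped into $(a,b)$.) The hole $(a_1,b_1)$ satisfies (i$'$), so $M$ contains one of its endpoints.

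Apply the construction above to this hole, with $\lambda^{-N}<\operatorname{dist}(M,S)$. By minimality and Lemma~\ref{lem:branch}(c), we have $M\cap W\subset Z$. Hence (B) holds, and $h^{-1}M$ is a non-empty subshift of $\Om_h(b_1,\psi a_1)$. By Lemma~\ref{lem:model}(a), $b_1=h(0c_\ga)$ and $a_1=f^jh(1c_\ga)$, and both points lie in $M$. Therefore $(a_1,b_1)=(a,b)$, no enlargement took place, and the hole is Sturmian.
\end{proof}

To treat holes avoided by no infinite minimal set, we need two lemmas on germs.

\begin{lemma}\label{lem:repel}
Let $\Gamma$ be a finite set of germs and $E$ a closed set with $E\cap f^{-1}\Gamma\subset\Gamma$. Then $\Gamma$ has arbitrarily small neighbourhoods $O$ with $E\cap f^{-1}O\subset O$.
\end{lemma}
\begin{proof}
Let $O$ be the union of the segments of length $\de$ at the germs of $\Gamma$. For small $\de$ the set $f^{-1}O$ consists of shorter segments at the germs of $f^{-1}\Gamma$. Those at germs of $\Gamma$ lie in $O$, and the others miss $E$.
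\end{proof}

\begin{lemma}\label{lem:closed}
Let $L$ be the set of germs outside $[a^+,b^-]$, and let $U\subset L$ be a segment. Then the set
\[
D=\{f^n\xi: n\ge0,\ \xi\in U,\ \text{and }\xi,f\xi,\dots,f^n\xi\in L\}
\]
is closed.
\end{lemma}
\begin{proof}
Cut $L$ at the points of $S$ into segments $L_1,\dots,L_k$. By a component we mean a maximal convex subset of some $D\cap L_i$. Since $D$ is open, components have positive length. Call a component initial if it meets $U$ or contains an end of some $L_i$; there are finitely many of these.

Let $I$ be a component. If $fI$ lies in one $L_i$, then it lies in a component at least $\lambda$ times as long as $I$. Otherwise each non-empty $fI\cap L_i$ contains an end of $L_i$, so $fI\cap L$ is covered by initial components. Lengths are bounded, so only finitely many components can be reached from the initial ones, and they exhaust $D$. Hence $\Gamma=\ov D\setminus D$ is finite.

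Since $fD\cap L\subset D$, we have $\ov D\cap f^{-1}\Gamma\subset\Gamma$. Lemma~\ref{lem:repel} gives a neighbourhood $O$ of $\Gamma$, disjoint from $U$, which no orbit in $D$ can enter from outside. Thus $D\cap O=\varnothing$, and $\Gamma$ is empty.
\end{proof}

\begin{prop}\label{prop:finite}
If $(a,b)$ satisfies {\rm(i$'$)} and {\rm(ii)}, and all minimal subsets of $Y=Y(a,b)$ are finite, then $(a,b)$ is avoided by a loop.
\end{prop}
\begin{proof}
Each cycle in $Y$ passes over $S\cup F\cup\{a,b\}$, so there are finitely many of them.

Suppose first that some $\xi\in Y$ has an infinite orbit. Replacing $\xi$ by an iterate, we may assume that this orbit lies in $L$. It accumulates on a cycle $\Gamma\subset L$. Let $U$ be a segment at a germ of $\Gamma$, so short that its backward orbits along $\Gamma$ lie in $L$. We may assume $\xi\in U$. Let $E$ be the closure of the orbit of $\xi$.

The orbit enters every small neighbourhood of $\Gamma$ from outside. So by Lemma~\ref{lem:repel} there is $\eta\in E\setminus\Gamma$ with $f\eta\in\Gamma$. By Lemma~\ref{lem:closed} we have $E\subset D$, so $\eta$ is reached from $U$ within $L$. This gives a connection from $\Gamma$ to itself in $Y$.

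Suppose now that every germ of $Y$ lands on a cycle. By (ii), for large $k$ there is a free point in $\J(a+1/k,b-1/k)$. Let $E_k$ be the orbit of a germ at this point. After passing to a subsequence, each cycle of $Y$ either has a neighbourhood missed by all $E_k$, or is {\em essential}, meaning that each of its neighbourhoods meets $E_k$ for all large $k$. Any limit point of a sequence $\eta_k\in E_k$ lies in $Y$, and by continuity the cycle on which it lands is essential. In particular, essential cycles exist.

Let $\Gamma$ be essential, of period $q$. Let $U$ be a short segment at $p\in\Gamma$, and put $g=(f^q|_U)^{-1}$. The sets $E_k$ contain germs different from $p$ which tend to $p$. Following them under $f^q$ until they leave $U$, we obtain $\eta_k\in f^qU\setminus U$ such that, for each $r\ge0$, $g^r\eta_k\in E_k$ for all large $k$. A limit point $\eta$ of $(\eta_k)$ satisfies $\eta\ne p$ and $g^r\eta\in Y$ for all $r$. So it lies on a connection in $Y$ from $\Gamma$ to an essential cycle. As there are finitely many cycles, some of these connections form a loop.
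\end{proof}

\begin{Def}
A hole $(a,b)$ is {\em singular} if $Y(a,b)$ contains an infinite minimal set with a germ based in $S$.
\end{Def}

A map has only finitely many minimal sets with a germ based in $S$. If the orbit of each such germ is finite, as for Markov maps, or has dense bases, then no hole is singular.

\begin{thm}\label{thm:main}
Let $f$ be an expanding map, and let $(a,b)$ be a non-singular hole satisfying {\rm(i$'$)}. Then {\rm(ii)} holds if and only if $(a,b)$ is Sturmian or is avoided by a loop. In particular, a non-singular hole is supercritical if and only if it satisfies {\rm(i)} and is of one of these two kinds.
\end{thm}
\begin{proof}
Sufficiency is Propositions~\ref{prop:loop} and \ref{prop:sturm}. Assume (ii). If $Y(a,b)$ contains an infinite minimal set, then its bases form a compact set disjoint from $S$, to which Corollary~\ref{cor:minimal} applies. Otherwise use Proposition~\ref{prop:finite}.
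\end{proof}

\begin{thm}\label{thm:univ}
For every expanding map there is a countable set $\mathcal E$ with the following property. Each first order critical hole $(a,b)$ with $a,b\notin\mathcal E$ is Sturmian and supercritical. Moreover, there are a neighbourhood $\mathcal U$ of $(a,b)$ in the plane and a Sturmian family such that a hole in $\mathcal U$ is supercritical if and only if it belongs to this family.
\end{thm}
\begin{proof}
Consider the orbits of the finitely many points $f(c)$ and $f(c\pm)$, $c\in S$. Let $\mathcal E$ consist of the non-free points, the points of these orbits and, for each of these orbits, the endpoints of the intervals complementary to its closure.

Let $(a,b)$ be as in the statement. Stop each of these orbits at its first point in $(a,b)$, if there is one. The closures of the stopped orbits contain neither $a$ nor $b$, so for large $N$ they miss $A\cup B$. Thus if one of these orbits meets $W$, it does so first in the core. By Lemma~\ref{lem:branch}(c), all branches are full.

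Let $(a',b')$ be near $(a,b)$, and let $x\in\J(a',b')$. If the orbit of $x$ visits $W$ infinitely often, then it misses $S$, because the core lies in $(a',b')$. Hence it enters $Z$. Otherwise it ends at a fixed point, by (i), and we claim that $x$ itself is fixed. Indeed, there are finitely many non-fixed $y$ with $fy\in\Fix(f)$. For each of them $\{y,fy\}$ meets $[a,b]$ by (i). As $a$ and $b$ are free, it meets $(a,b)$, and hence $(a',b')$.

So each non-fixed point of $\J(a',b')$ has an iterate in $Z$. Since the hole is first order critical, case (B) of Proposition~\ref{prop:key} holds. No point of $h(\Sigma)$ is fixed, as its orbit visits both $A$ and $B$. By \eqref{eq:model}, the inclusion $\J(a',b')\subset\Fix(f)$ holds if and only if $\Om_h(b',\psi a')$ is empty. Likewise, $\dim_H\J(a',b')>0$ if and only if $\Om_h(b',\psi a')$ has positive entropy. By Lemma~\ref{lem:model}(b), the supercritical holes near $(a,b)$ are exactly those of the form $(f^jh(1w),h(0w))$ with $w\in\CC$.

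Finally, $\Om_h(b,\psi a)$ is non-empty by compactness and has no periodic points. By Lemma~\ref{lem:model}(a), the hole $(a,b)$ has this form with $w=c_\ga$, and its endpoints survive.
\end{proof}

\begin{cor}
The supercritical holes of an expanding map form the union of a set of zero Hausdorff dimension and at most countably many horizontal and vertical intervals.
\end{cor}
\begin{proof}
Conditions (i) and (ii) are monotone in the hole, so each horizontal or vertical line meets our set in a possibly empty or degenerate interval. Off the lines given by $\mathcal E$, the set is covered by countably many Sturmian families, each a H\"older image of $\CC$.
\end{proof}

One might hope that Theorem~\ref{thm:main} holds for singular holes too. This is false. The construction below is a Denjoy blow-up, inverse to the piecewise contractions of Pires \cite{Pi}; see \cite{Br} for a related link between expanding maps and interval exchanges.

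\begin{prop}\label{prop:iet}
Let $\Phi$ be an irreducible exchange of $k\ge2$ intervals whose division points $\de_1,\dots,\de_{k-1}$ have infinite disjoint orbits. There is an expanding map with a supercritical hole on whose survivor set it is conjugate to the natural coding of $\Phi$. This hole is neither Sturmian nor avoided by a loop.
\end{prop}
\begin{proof}
By Keane's theorem \cite{Ke}, the backward orbits of the $\de_i$ are dense and the coding of $\Phi$ is minimal. Replace each point $\Phi^{-n}\de_i$, $n\ge0$, by an open {\em gap of order $n$} of length $2^{-n-1}/(k-1)$. Arranged in the order of these points, the gaps fill $[0,1]$ up to a null Cantor set $M$. On each of the $k$ closed intervals complementary to the gaps of order $0$, the map $\Phi$ induces an affine map $f$ of slope $2$. It lowers the order of gaps by one, and $f|_M$ is conjugate to the coding of $\Phi$.

Let $(a,b)$ be the gap of $\de_1$, and map it affinely and increasingly onto $(0,1)$. Map both halves of every other gap of order $0$ affinely onto $(a,b)$, and its midpoint into $(a,b)$. Then $\J(a,b)=M$, and by minimality nothing survives in $(a-\e,b+\e)$.

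The image of $(a,a+\e)$ contains infinitely many gaps coming from the backward orbit of $\de_1$. Hence two separated subintervals of $(a,a+\e)$ are mapped affinely onto $(a,a+\e)$ at their first return to $(a,b)$. This gives (ii).

The hole is not Sturmian, since $f$ is discontinuous at $a$. A germ of $Y(a,b)$ which points into a gap reaches $0^+$ or $1^-$. All other germs of $Y(a,b)$, including these two, follow the infinite orbits of $f|_M$. So $Y(a,b)$ contains no cycle, and hence no loop.
\end{proof}

For $k\ge3$ the failure is not merely formal. The coding of $\Phi$ has $(k-1)n+1$ words of length $n$, whereas the image of a Sturmian word under a substitution has at most $n+O(1)$ \cite{Ca}.

\section{A complete list of supercritical holes for $\be$-transformations}\label{sec:beta}

Fix $\be>1$ and put $T=T_\be$, $m=\lceil\be\rceil-1$ and $\pi(z)=\sum_{n\ge1}z_n\be^{-n}$. Let $d$ be the quasi-greedy expansion of $1$, so that $\pi(d)=1$, $\sigma^nd\preceq d$ and $m0^\infty\prec d\preceq m^\infty$. By Parry's theorem \cite{Pa}, a sequence of digits is {\em greedy}, i.e., is the itinerary of a point of $[0,1)$, if and only if all its shifts are less than $d$. Equivalently, $\pi<1$ on all its shifts. On greedy sequences $\pi$ is strictly increasing and $T\pi=\pi\sigma$. The map $\pi$ is H\"older, and it is bi-H\"older on the set of sequences all of whose shifts satisfy $\pi\le1-\de$, for any $\de>0$.

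We use three ways of turning $z\in\Sigma$ into a sequence of digits:
\[
\mu(z)_n=mz_n,\qquad \kappa(z)_n=m-1+z_n,\qquad \Delta(z)_n=m-1+z_{n+1}-z_n.
\]
The last one is needed only for $\be>2$, and is a form of a substitution from \cite{AK}. We start with the holes $(0,b)$. If such a hole is supercritical, then $b$ is the critical value computed in \cite{AK}. The issue is to decide for which $\be$ this happens, and we do so directly.

\begin{prop}\label{prop:zero}
The hole $(0,b)$ is supercritical for $T$ exactly in the following cases:
\begin{itemize}
\item $d=\kappa(y_\rho)$ for some $\rho\in(0,1]$, and $b=1-1/\be$;
\item $\be>2$, $d=\Delta(0y_\rho)$ for some $\rho\in(0,1]$, and $b=(1-1/\be)^2$;
\item $\be>2$, $d\preceq m(m-2)(m-1)^\infty$, and $b=\frac{m-1}{\be-1}-\frac1\be$.
\end{itemize}
\end{prop}
\begin{proof}
Put $K(t)=\{x\in[0,1):T^nx\ge t\text{ for all }n\ge0\}$. For small $\e$ the sets $\J(\e,b-\e)$ and $K(b-\e)$ differ by a countable set. So $(0,b)$ is supercritical if and only if $K(t)\subset\Fix(T)$ for $t>b$ and $\dim_HK(t)>0$ for $t<b$. At most one $b$ has this property.

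If $d\succ m(m-1)^\infty$, put $\kappa^+=\kappa^-=\kappa$. Otherwise $m\ge2$, and we put $\kappa^+(z)=\Delta(0z)$ and $\kappa^-(z)=\Delta(1z)$. In both cases $\kappa^\pm$ are increasing isometries, $\kappa^-\preceq\kappa^+$ and $\kappa^+(1^\infty)\succeq d$. Moreover, $\sigma^n\kappa^\pm(z)$ is always one of $\kappa^+(\sigma^nz)$, $\kappa^-(\sigma^nz)$. Put $t_\rho=\pi\kappa^-(x_\rho)$ and, for $t>t_0$,
\[
E_t=\{z\in\Sigma:\kappa^+(\sigma^nz)\prec d\text{ and }\pi\kappa^-(\sigma^nz)\ge t\text{ for all }n\ge0\}.
\]
The sequences in $\kappa^-(E_t)$ are greedy and non-constant, so $\pi\kappa^-(E_t)\subset K(t)\setminus\Fix(T)$.

Conversely, we claim that each non-fixed $x\in K(t)$ has an iterate in $\pi\kappa^-(E_t)$. In the first case this is clear, since all digits of $x$ are $m-1$ or $m$. In the second, all shifts of the expansion of $x$ lie strictly between $(m-2)(m-1)^\infty$ and $m(m-1)^\infty$. So the digits other than $m-1$ are alternately $m-2$ and $m$, and the expansion is $\Delta(z)$ with $z$ not eventually constant. Let $v$ be a late tail of $z$. Going back to the preceding $0$ and to the preceding $1$, we find tails $0v'$ and $1v''$ of $z$ with $v''\preceq v\preceq v'$. Hence $\kappa^+(v)\preceq\Delta(0v')\prec d$ and $\kappa^-(v)\succeq\Delta(1v'')$. So all late tails lie in $E_t$, and one which is preceded by $1$ gives the required iterate.

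Suppose $d\preceq\kappa^+(10^\infty)$; this is precisely the third case of the statement. Then $E_t=\varnothing$ for all $t>t_0$. For $t<t_0$ the set $K(t)$ contains all points whose expansions consist of single digits $m-2$ separated by sufficiently long blocks of $m-1$, so it has positive dimension. Thus $b=t_0=\frac{m-1}{\be-1}-\frac1\be$.

Otherwise $r=\sup\{\rho:\kappa^+(y_\rho)\prec d\}$ is positive, and $\kappa^+(y_r)\preceq d$ by left continuity. There are two possibilities.

\smallskip\noindent(a) Let $\kappa^+(y_r)=d$; this covers the first two cases of the statement. Write $y_r=1w$ and put $b=\pi\kappa^-(0w)$, so that $t_\rho\uparrow b$ as $\rho\uparrow r$. For $t_0<t<b$, Lemma~\ref{lem:words}(c) with $\ga$ slightly less than $r$ gives a subshift of positive entropy in $E_t$. Hence $\dim_HK(t)>0$.

For $t>b$ the closure of $E_t$ lies in $\Om(0w,1w)$ and omits $0w$. By Lemma~\ref{lem:words}(b), $E_t$ is finite, hence a subshift. If it were non-empty, Lemma~\ref{lem:words}(a) would give $\rho$ with $y_\rho\preceq\max E_t\prec y_r$ and $t\le t_\rho$, whereas $t_\rho<b$. So $(0,b)$ is supercritical. The sequences $\kappa^-(0w)$ and $d=\kappa^+(1w)$ agree after their first two digits. Comparing those, we get $b=1-1/\be$ in the first case and $b=1-2/\be+1/\be^2$ in the second.

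\smallskip\noindent(b) Let $\kappa^+(y_r)\prec d$. Then $r<1$, and writing $x_r=0w$ we get $\kappa^+(1w)\succeq d$ from \eqref{eq:limits}. So $r$ is rational and $X_r\subset E_{t_r}\subset\Om(0w,1w)$. Thus $K(t_r)$ contains non-fixed points and has dimension zero. Since $t_r$ is a non-zero periodic point, an iterate of $T$ pushes the points just below it further down. Hence $K(t_r-\e)=K(t_r)$ for small $\e$, and no hole $(0,b)$ is supercritical.
\end{proof}

Now let $a>0$. The points $1/\be$ and $m/\be$ are not fixed and are mapped to $0$, so (i) forces
\begin{equation}\label{eq:range}
a\le1/\be,\qquad b\ge m/\be.
\end{equation}
Put $g=\pi\mu=m\pi$ on $\Sigma$.

\begin{lemma}\label{lem:two}
Let $0<a<1/\be$ and $b>m/\be$, and put $s=\be b-m$, $t=\be a$. Then $g(\Om_g(s,t))\subset\J(a,b)\setminus\Fix(T)$, and each non-fixed point of $\J(a,b)$ has an iterate in $g(\Om_g(s,t))$. This set is non-empty if and only if there is $\rho$ with $\mu(y_\rho)\prec d$, $s\le g(x_\rho)$ and $g(y_\rho)\le t$.
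\end{lemma}
\begin{proof}
We have $s>0$ and $t<1$, so $\mu(z)$ is greedy and non-constant for $z\in\Om_g(s,t)$. If $z_1=0$, then $g(z)\le t/\be=a$; if $z_1=1$, then $g(z)\ge(m+s)/\be=b$. This proves the inclusion.

The map $T$ moves the points of $(0,a]$ to the right, but not beyond $t$. It moves the points of $[b,1)$ to the left, but not beyond $s$. A surviving orbit in $(0,1)$ visits both intervals, and afterwards stays in $[s,t]$, with digits $0$ and $m$. The last claim follows from Lemma~\ref{lem:words}(a) and the monotonicity of $\pi$ on greedy sequences.
\end{proof}

We can now give the full list. Put
\[
b_\be=\sup\{m\pi(1x_\rho):\rho\in[0,1],\ \mu(y_\rho)\prec d\}.
\]

\begin{thm}\label{thm:beta}
For every $\be>1$ the supercritical holes of $T_\be$ are precisely the following:
\begin{enumerate}
\item $(m\pi(01w),m\pi(10w))$, where $w\in\CC$ and $\mu(1w)\prec d$; all these holes have length $m(\be-1)/\be^2$;
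\item $(1/\be,b)$, where $b_\be\le b\le1$;
\item $(a,m/\be)$, where $0<a<m/\be^2$, provided $\be$ is an integer;
\item the hole $(0,b)$ of Proposition~\ref{prop:zero}, for the values of $\be$ listed there.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $a>0$ and \eqref{eq:range}.

\smallskip\noindent(a) Let $a=1/\be$. The points whose expansions consist of single $1$s separated by sufficiently long blocks of $0$s have orbits in $[0,1/\be+\e]$, so (ii) holds. By Lemma~\ref{lem:two}, condition (i) fails if and only if $g(x_\rho)>\be b-m$ for some $\rho$ with $\mu(y_\rho)\prec d$, that is, if and only if $b<b_\be$. This gives (2).

\smallskip\noindent(b) Let $a<1/\be$ and $b>m/\be$, with $s,t$ as in Lemma~\ref{lem:two}. We need a continuous strictly increasing $h$ such that $\Om_h=\Om_g$ for all parameters near $(s,t)$, with $h=g$ on these sets. If $\be>2$, take $h=g$. If $\be\le2$, then $g=\pi$; choose $y=d_1\dots d_n0^\infty$ with $\pi(y)>t$. The subshift $\Om(0^\infty,y)$ contains $y$ and consists of greedy sequences, so $\pi$ is strictly increasing on it. Any continuous strictly increasing extension of this restriction to $\Sigma$ will serve as $h$. One is obtained by identifying $\Sigma$ with the middle-third Cantor set and interpolating linearly.

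By Lemmas~\ref{lem:two} and \ref{lem:model}(b), the hole is supercritical if and only if $(s,t)=(h(0w),h(1w))$ for some $w\in\CC$. Since $0w,1w\in\Om(0w,1w)$, this equality is equivalent to $\mu(1w)\prec d$ together with $(s,t)=(g(0w),g(1w))$. We obtain the holes in (1) with $w\ne0^\infty$.

\smallskip\noindent(c) Let $a<1/\be$ and $b=m/\be$. Since $m0^\infty\prec d$, the holes found in (b) include those with $w=c_\ga$ for all small $\ga$. They converge to $(m/\be^2,m/\be)$, which is the hole in (1) with $w=0^\infty$. It is supercritical, because Definition~\ref{def:super} is preserved under limits. If $a>m/\be^2$, then $[a,b]$ lies inside one of the holes found in (b), so (i) fails.

If $a<m/\be^2$, then (i) holds for both $(a,b)$ and $(0,b)$. For small $\e$ every point of $(0,a+\e]$ falls into $(a+\e,b-\e)$, so $(a,b)$ is supercritical if and only if $(0,b)$ is. All values of $b$ in Proposition~\ref{prop:zero} are at most $1-1/\be$, and $1-1/\be\le m/\be$ with equality only for integer $\be$. For integer $\be$ we have $d=\kappa(y_1)$, so $(0,m/\be)$ is indeed supercritical. This gives (3).
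\end{proof}

\begin{example}
For $\be=2$ we have $b_\be=3/4$, and we recover the list of \cite{Si}. For $\be=1+\sqrt2$ we have $m=2$ and $d=(20)^\infty=\mu(y_{1/2})=\Delta(0y_{1/2})$. The supercritical holes are $(2\pi(01w),2\pi(10w))$ with $w\in\CC$ and $w\prec(01)^\infty$, the holes $(1/\be,b)$ with $b\ge3/\be-2/\be^2$, and the single hole $(0,6-4\sqrt2)$.
\end{example}

\begin{rmk}
For $\be<2$ the balanced pairs behind (1) and (2) appear in Clark's work \cite{Cl}, and for integer $\be$ the reduction to the doubling map goes back to Agarwal \cite{Ag}. We know of no earlier treatment of holes with $a>0$ for non-integer $\be>2$.

For a general expanding map we have not classified the singular supercritical holes. They lie on the countably many lines of Theorem~\ref{thm:univ}, and Proposition~\ref{prop:iet} shows that Sturmian words do not suffice for them. An explicit list for the maps $x\mapsto\be x+\alpha\bmod1$ would be a natural next step.
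\end{rmk}

\end{document}
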